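\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm,algpseudocode,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\1}{\mathbf 1}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\E}{\mathbf E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\polylog}{polylog}

\title{The Sample Complexity of Streaming Robust Mean Estimation}
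\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many samples are needed to estimate a $d$-dimensional mean in one pass over an $\eps$-corrupted stream. Diakonikolas, Kane, Pensia, and Pittas obtained optimal error with memory nearly linear in $d$, using a number of samples quadratic in $d$. We give an algorithm with the same error, nearly linear memory, and nearly linear time whose sample complexity scales as $d\log d$. It tolerates any contamination rate bounded away from $1/2$. We also prove that the logarithm is necessary. For distributions with bounded covariance, error $O(\sqrt\eps)$ takes $\Theta(d\log d/\eps)$ samples for every memory budget between $d\polylog(d/\eps)$ and $d^{2-\Omega(1)}$ bits. Finally, if an adversary may also order the stream, then dimension-independent error requires $\Omega(d^2)$ bits, whatever the number of samples.
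\end{abstract}

\section{Introduction}

The mean of a high-dimensional distribution can be estimated in polynomial time, with dimension-independent error, even when a constant fraction of the data is corrupted~\cite{DKKLMS16,DK19}. The standard algorithms hold all their samples in memory, which takes space at least quadratic in the dimension $d$. Diakonikolas, Kane, Pensia, and Pittas~\cite{DKPP22} gave a single-pass algorithm with $\tilde O(d)$ memory. It reads about $d^2$ samples, while about $d$ suffice when memory is free. They left the following question open:
\begin{center}
\emph{How many additional samples does a robust estimator need when its memory is small?}
\end{center}
They also asked whether subquadratic memory suffices against an adversary who controls the order of the stream. For inliers with bounded covariance, we show that the answer to the first question is a factor $\Theta(\log d)$, and that the answer to the second is no.

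\subsection{Our Results}

\begin{definition}[Single-Pass Streaming Model]
A single-pass algorithm sees $x_1,\dots,x_n$ once, in this order. It is an \emph{$s$-bit algorithm} if it has states $W_i=\phi_i(W_{i-1},x_i)\in\{0,1\}^s$, with $W_0$ fixed, and its output is a function of $W_n$. These maps are arbitrary measurable functions and may depend on a free random seed.
\end{definition}

\begin{definition}[TV-contamination]
The algorithm receives i.i.d.\ samples from an arbitrary $P$ with $\dtv(P,D)\le\eps$, where $D$ is the inlier distribution. The special case $P=(1-\eps)D+\eps D'$ is \emph{Huber contamination}.
\end{definition}

\subsubsection*{Streaming Algorithm with Nearly Linear Sample Complexity}

Our first result is the following; Theorem~\ref{thm:main} treats all stable distributions.

\begin{theorem}[Upper Bound]\label{thm:upper}
Let $0<\eps\le0.49$ and $\dtv(P,D)\le\eps$, where $D$ is a distribution on $\R^d$ with mean $\mu_D$. There is a single-pass algorithm that reads $n$ samples from $P$, stores $O(d\log^3(d/\eps))$ numbers, spends $O(d\log^3(d/\eps))$ time per sample, and returns $\widehat\mu$ such that, with probability at least $9/10$:
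\begin{enumerate}
\item If $\Cov(D)\preceq I$, then $n=O(d\log(2d)/\eps)$ and $\|\widehat\mu-\mu_D\|=O(\sqrt\eps)$.
\item If $D$ is subgaussian with identity covariance, then $n=O\big(\frac{d\log(2d)}{\eps^2\log(1/\eps)}\big)$ and $\|\widehat\mu-\mu_D\|=O(\eps\sqrt{\log(1/\eps)})$.
\end{enumerate}
The algorithm is told $\eps$ and which case holds. Any constant below $1/2$ can replace $0.49$.
\end{theorem}

The corresponding bounds in \cite[Theorem 1.3]{DKPP22} are $\tilde O(d^2/\eps)$ and $\tilde O(d^2/\eps^2)$, for $\eps$ below a small constant.

\subsubsection*{Lower Bounds}

Without a memory constraint, $O(d/\eps)$ samples suffice in the first case~\cite{DKP20}. One might hope to remove the logarithm from Theorem~\ref{thm:upper}. This is impossible with $o(d^2)$ bits.

\begin{theorem}[Sample--Space Lower Bound]\label{thm:lower}
For every $C\ge1$ there is $c>0$ such that the following holds for all $0<\eps<1/2$ and $d\le s\le cd^2$. Suppose an $s$-bit algorithm has error at most $C\sqrt\eps$ with probability $2/3$ on every Huber $\eps$-contamination of every $D$ with $\Cov(D)\preceq I$ and $\|\mu_D\|\le d$. Then
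\[
n\ge c\,\frac d\eps\,\log\frac{d^2}{s}.
\]
The same holds if $D$ is promised to be $\cN(\mu_D,I)$, with $c$ then depending also on $\eps$.
\end{theorem}

When $\|\mu_D\|\le d$, the first algorithm of Theorem~\ref{thm:upper} fits in $d\polylog(d/\eps)$ bits (Appendix~\ref{app:bits}). So the two bounds match.

\begin{corollary}\label{cor:tight}
Fix $\eta>0$ and a sufficiently large constant $C$. For $\eps\le0.49$ and $d\polylog(d/\eps)\le s\le d^{2-\eta}$, the optimal sample complexity of $s$-bit algorithms for the bounded-covariance problem in Theorem~\ref{thm:lower} is $\Theta(d\log d/\eps)$, under either Huber or TV-contamination.
\end{corollary}

\begin{theorem}[Adversarial Order]\label{thm:order}
Fix $0<\eps<1/2$ and $C\ge1$, and let $n$ be arbitrary. An adversary receives $n$ i.i.d.\ samples from some $D$ with $\Cov(D)\preceq I$, replaces at most $\eps n$ of them, and chooses their order. Any $s$-bit algorithm that has error at most $C$ with probability $2/3$, for all such $D$ and all adversaries, has $s=\Omega_{\eps,C}(d^2)$.
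\end{theorem}

\subsection{Overview of Techniques}

We use the filtering method: discard suspicious points until the covariance has no large eigenvalue, and then average. In \cite{DKPP22}, each filter is built from a high power of the current covariance, which is estimated to relative spectral error about $1/\sqrt d$. This takes $d^2$ samples. Our budget allows only $O(\log d)$ multiplications by empirical covariances of $O(d)$ samples each, which is the cost of one run of the power method.

We therefore filter \emph{during} a single power iteration. Let $M_t$ be the rescaled product of the empirical matrices seen so far. One round filters with the scores $\|M_t^T(x-\mu)\|^2$ and then multiplies once more. This makes $\|M_t\|_F$ decay geometrically. Every round uses its own sketch of $M_t$, so the sketch is independent of the matrix it approximates.

The main difficulty is to deduce from the decay of $\|M_t\|_F$ that the final covariance is small. The factors do not commute, each has constant relative error, and later filters depend on earlier errors. We view the graph of $M_t$ as a subspace of $\R^{2d}$ and follow the largest Rayleigh quotient on its orthogonal complement. Without noise, neither filtering nor multiplication increases this quotient. With noise, one round can increase it by a small constant, which is too much to sum over $\log d$ rounds. However, the surviving points are nearly orthogonal to the subspace. We use this to show that the errors of different rounds are nearly orthogonal, so that we pay essentially for the largest one only.

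For the lower bound, we hide a Gaussian vector $\theta$ in a mixture of two Gaussians and cut the stream into blocks of $\Theta(d)$ samples. If the state carries $i$ nats about $\theta$ before a block, we show that it carries $O(i+\sqrt s)$ nats afterwards. Reaching $\Omega(d)$ nats then takes $\Omega(\log(d^2/s))$ blocks. The proof couples the block with a pure noise matrix that is independent of the new state and lies at Frobenius distance $O(\sqrt s)$.

\subsection{Prior and Related Work}

Efficient high-dimensional robust estimation began with \cite{DKKLMS16,LRV16}; see \cite{DK19} for filtering and stability. Filters with polylogarithmically many rounds appear in \cite{DHL19,DKKLT22}, and we follow \cite{DHL19} in halving the spectral norm in stages. The closest work is \cite{DKPP22}. From it we take the framework of stored sketched filters, rejection sampling, a fresh batch for each multiplication, and a monotone normalization of the covariance. That framework was later applied to robust PCA~\cite{DKPP23a} and to Gaussians under Huber contamination~\cite{DKPP23b}. To our knowledge, its quadratic sample complexity had not been improved. Using each sketch once is the sketch-switching idea of \cite{BJWY20}. Power iteration with noise, for a fixed matrix, is analyzed in \cite{MCJ13,HP14}.

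Dey~\cite{Dey26} shows that Oja's algorithm for PCA has a phase transition at order $d\log d$ samples. Our lower bound has the same scale but applies to all algorithms with small memory. Memory--sample lower bounds for other planted problems appear in \cite{DH24,GHPS26}. For uncorrupted Gaussian means, $O(d\log d)$ bits already give the optimal sample size at constant error~\cite{WWD26}, so the logarithm in Corollary~\ref{cor:tight} is caused by the outliers. Price and Xun~\cite{PX24} prove quadratic space lower bounds for accurate PCA in adversarial order. Our proof uses the standard second-moment method for spiked models (see \cite{BMVVX18}), Talagrand's transport inequality~\cite{Tal96}, and a decomposition of spin systems due to Bauerschmidt and Bodineau~\cite{BB19}.

\subsection{Organization}

Section~\ref{sec:prelim} collects background. Section~\ref{sec:alg} presents and analyzes the algorithm, and Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:apps} records applications, and Section~\ref{sec:disc} lists what remains open.

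\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Basic Facts}

We write $\|\cdot\|$ for the Euclidean and spectral norms and $\|\cdot\|_F$ for the Frobenius norm. The matrix $(U,U')$ has the columns of $U$ followed by those of $U'$. We set $V/\|V\|_F=0$ when $V=0$. For a measure $P$, we write $P(f)=\int f\,dP$. The notation $a\lesssim b$ means $a=O(b)$. Logarithms are natural.

\begin{fact}[Concentration Inequalities]\label{fact:conc}
Let $Y_1,\dots,Y_m$ be independent mean-zero matrices of the same shape, with at most $q$ rows and columns, and let $u\ge1$.
\begin{enumerate}[label=(\alph*)]
\item \emph{(Matrix Bernstein~\cite{Tro12})} If $\|Y_i\|\le b$ and both $\sum\E Y_iY_i^T$ and $\sum\E Y_i^TY_i$ have norm at most $\sigma^2$, then $\|\sum Y_i\|\lesssim\sigma\sqrt u+bu$ with probability at least $1-2qe^{-u}$.
\item \emph{(Talagrand--Bousquet~\cite{Bou02})} If $\|Y_i\|_F\le b$ and $\sum\E\langle A,Y_i\rangle^2\le\sigma^2$ whenever $\|A\|_F\le1$, then $\|\sum Y_i\|_F\lesssim\E\|\sum Y_i\|_F+\sigma\sqrt u+bu$ with probability at least $1-e^{-u}$.
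\item \emph{(Decoupling~\cite{dlPM95})} If $(Y_i')$ is an independent copy of $(Y_i)$, then for a universal $C$ and all $t>0$, $\Pr[\|\sum_{i\ne j}Y_i^TY_j\|\ge t]\le C\Pr[C\|\sum_{i\ne j}Y_i^TY_j'\|\ge t]$.
\item \emph{(Sketching~\cite{Ach03})} If $Z$ is uniform on $\{\pm1\}^{d\times k}$ and $v$ is fixed, then $k\|v\|^2/2\le\|Z^Tv\|^2\le2k\|v\|^2$ with probability at least $1-2e^{-\Omega(k)}$.
\end{enumerate}
\end{fact}

\begin{fact}[Information Inequalities]\label{fact:info}
Let $\pi,R$ be distributions on a Euclidean space.
\begin{enumerate}[label=(\alph*)]
\item \emph{(Donsker--Varadhan)} $\E_\pi f\le\KL(\pi\|R)+\log\E_Re^f$.
\item \emph{(\cite{Tal96})} If $R$ is standard Gaussian, some coupling $(Y,Y')$ of $\pi$ and $R$ has $\E\|Y-Y'\|^2\le2\KL(\pi\|R)$.
\item If $\E_Re^{\langle t,z-\bar z\rangle}\le e^{b\|t\|^2/2}$ for all $t$, then for every $H\succeq0$,
\[
\E_\pi(z-\bar z)^TH(z-\bar z)\le2b\tr H+4b\|H\|\,\KL(\pi\|R).
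\]
\end{enumerate}
\end{fact}
\begin{proof}[Proof of (c)]
Assume $\|H\|=1$ and let $g$ be standard Gaussian. Then
\[
\E_Re^{(z-\bar z)^TH(z-\bar z)/(4b)}=\E e^{\langle H^{1/2}g,z-\bar z\rangle/\sqrt{2b}}\le\E e^{g^THg/4}=\det(I-H/2)^{-1/2}\le e^{\tr H/2}.
\]
Now apply (a).
\end{proof}
The same computation and Hoeffding's lemma show that a sum $S$ of $m$ independent mean-zero variables in $[-1,1]$ satisfies
\begin{equation}\label{eq:hoeff}
\E e^{S^2/(4m)}\le\sqrt2.
\end{equation}

\subsection{Stability Condition and Its Properties}\label{sec:stab}

A \emph{weight} is a measurable function $w:\R^d\to[0,1]$. We write $D_w$ for the distribution proportional to $w\,dD$.

\begin{definition}[Stability~\cite{DK19,DKPP22}]
Let $0<\eps<1/2$ and $\delta\ge\eps$. We call $D$ \emph{$(\eps,\delta)$-stable} with respect to $\mu$ if every weight with $D(w)\ge1-\eps$ satisfies
\[
\|\E_{D_w}x-\mu\|\le\delta,\qquad\|\E_{D_w}(x-\mu)(x-\mu)^T-I\|\le\delta^2/\eps.
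\]
\end{definition}

For every $\eps<1/2$, distributions with covariance at most $I$ are $(\eps,O(\sqrt\eps))$-stable with respect to their means. Subgaussian distributions with identity covariance are $(\eps,O(\eps\sqrt{\log(1/\eps)}))$-stable~\cite{DK19}.

Until the end of Section~\ref{sec:alg}, fix $\zeta\in(0,1]$ with $(1+\zeta)\eps<1/2$; constants may depend on $\zeta$. Assume that $D$ is $((1+\zeta)\eps,\delta)$-stable with respect to $\mu$ and that $\dtv(P,D)\le\eps$. Write $P=G+Q$, where $G=\min(P,D)$ is the inlier part and the outlier part $Q$ has mass at most $\eps$. Put
\[
\lambda=\frac{3\delta^2}{\eps},\qquad\bar x=x-\mu,\qquad S(w)=\frac12\iint w(x)w(x')(x-x')(x-x')^T\,dP(x)\,dP(x').
\]
Thus $S(w)=P(w)^2\Cov(P_w)$, and $w'\le w$ implies $S(w')\preceq S(w)$. Call $w$ \emph{admissible} if $G(1-w)\le\zeta\eps$. The next lemma contains the usual consequences of stability.

\begin{lemma}\label{lem:stab}
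Let $w$ be admissible with bounded support, and let $\mu_w$ be the mean of $P_w$.
\begin{enumerate}[label=(\alph*)]
\item $(1-2\lambda)I\preceq S(w)\preceq(1+\lambda)I+Q(w\bar x\bar x^T)$.
\item If $S(w)\preceq(1+\Lambda)I$, then $\|\mu_w-\mu\|\le\delta+\sqrt{8\eps(\Lambda+2\lambda)}$.
\item Let $\|F\|_F\le1$, $f(x)=\|F^T\bar x\|^2$, and $u_0=2\lambda/(\zeta\eps)$. Then $G(f\1\{f>u_0\})\le2\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
For any admissible $w$, the measure $w\,dG$ is dominated by $D$ and has mass at least $1-(1+\zeta)\eps>1/2$. Stability gives
\begin{equation}\label{eq:stab}
\|G(w\bar x)\|\le\delta G(w),\qquad\|G(w\bar x\bar x^T)-I\|\le\delta^2/\eps+2\eps\le\lambda.
\end{equation}
(a) The upper bound follows from $S(w)\preceq P(w\bar x\bar x^T)$. For the lower bound, the $G\times G$ part of $S(w)$ is
\[
G(w)G(w\bar x\bar x^T)-G(w\bar x)G(w\bar x)^T\succeq(1-2\eps-\lambda-\delta^2)I\succeq(1-2\lambda)I.
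\]
(b) We may assume $Q(w)>0$. Let $e$ be the difference between the means of $Q_w$ and $G_w$. The mixed parts of $S(w)$ have total norm at most $\Lambda+2\lambda$, so Jensen's inequality gives $G(w)Q(w)\|e\|^2\le\Lambda+2\lambda$. Finally, $\|\mu_w-\mu\|\le\delta+Q(w)\|e\|/P(w)$.

(c) If $h$ is a weight with $G(h)\le\zeta\eps$, then \eqref{eq:stab} for the weights $1$ and $1-h$ gives $G(hf)\le2\lambda$. If $\{f>u_0\}$ had $G$-mass at least $\zeta\eps$, a multiple of its indicator would contradict this. So we may take $h=\1\{f>u_0\}$.
\end{proof}

\section{Sample-Efficient Streaming Algorithm for Robust Mean Estimation}\label{sec:alg}

Theorem~\ref{thm:upper} is a special case of the following strengthening of \cite[Theorem 4.2]{DKPP22}.

\begin{theorem}\label{thm:main}
In the setting of Section~\ref{sec:stab}, let $0<\tau<1$. Given $\zeta,\eps,\delta,\tau$, Algorithm~\ref{alg:main} makes one pass over
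\[
n=O\Big(\Big(\frac d{\delta^2}+\frac d\eps\Big)\log\frac{2d}\tau\Big)
\]
i.i.d.\ samples from $P$ and returns $\widehat\mu$ with $\|\widehat\mu-\mu\|=O(\delta)$ with probability at least $1-\tau$. Its memory, counted in real numbers, and its time per sample are $O(d\log^3(d/(\eps\tau)))$.
\end{theorem}

\subsection{Setup and Algorithm Description}

The algorithm keeps a weight $w$, represented as a product of stored filters. A sample $x$ is \emph{accepted} with probability $w(x)$, using a fresh coin. The letter $C$ denotes sufficiently large constants. Choose an integer $T=O(\log2d)$ with $3\sqrt d\,(0.93)^T\le0.1$, and set
\[
L=\Big\lceil C\log\frac{2d}\tau\Big\rceil\ge T,\qquad k=\Big\lceil C\log\frac{d}{\eps\tau}\Big\rceil,\qquad\nu=1+\frac1\lambda,\qquad\gamma_t^2=\gamma_0^2\,\frac{\min(t^2,T)}L.
\]
Here $\gamma_0\le1$ is a small constant. Let $K_0\ge4$ be a large constant power of two, and let $K_1\ge K_0$ be a power of two with $Cd\le K_1=O(d)$. Until Section~\ref{sec:finish}, implied constants do not depend on $\gamma_0$ or $K_0$.

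\begin{algorithm}[ht]
\caption{Robust Mean Estimation with Interleaved Filtering}\label{alg:main}
\begin{algorithmic}[1]
\State $w\gets\textsc{Filter}(1,I,1)$.
\For{$K=K_1,K_1/2,\dots,K_0$}\Comment{One \emph{stage}}
\State $\Lambda\gets K\lambda$ and $r^2\gets Cd/(\eps\sqrt K)$.
\State Draw independent uniform $Z_1,\dots,Z_T\in\{\pm1\}^{d\times k}$ and set $V_j\gets3Z_j$ for all $j$.
\For{$t=1,\dots,T$}\Comment{One \emph{round}}
\State $w\gets\textsc{Filter}(w,V_t,\lceil\sqrt K\rceil t^2)$.
\State Read $m_t=\lceil r^2\nu/\gamma_t^2\rceil$ fresh pairs $(x_i,x_i')$.
\State Let $X_i=(x_i-x_i')/\sqrt{2\Lambda}$ if both points are accepted, and $X_i=0$ otherwise.
\State $V_j\gets\widehat B_tV_j/1.1$ for all $j>t$, where $\widehat B_t=(1-1/\Lambda)I+m_t^{-1}\sum_iX_iX_i^T$.
\EndFor
\EndFor
\State \Return the average of the accepted points among $\lceil Cd\nu L/\eps\rceil$ fresh samples.
\end{algorithmic}
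\end{algorithm}

\begin{algorithm}[ht]
\caption{$\textsc{Filter}(w,V,h)$, with $C_1=256/\zeta^2$ and $C_2=200/\zeta$}\label{alg:filter}
\begin{algorithmic}[1]
\State Let $F=V/\|V\|_F$. Let $c$ be the coordinatewise median of $F^Tx$ over $\lceil CL\rceil$ fresh samples.
\State Define $g(x)=\|F^Tx-c\|^2\,\1\{\|F^Tx-c\|^2>C_1\lambda/\eps\}$.
\State Let $\widehat\phi(u)$ be the average of $\1\{x\text{ accepted}\}\min(g(x),u)$ over $\lceil ChL/\eps\rceil$ fresh samples.
\State With $H=C_2h\lambda/\eps$, take the largest $u\in\{H,H/2,H/4,\dots\}$ such that $\widehat\phi(u)\le4C_2\lambda$.
\State Store $(V,c,u)$ and \Return $w'=w\cdot\max(0,1-g/u)$.
\end{algorithmic}
\end{algorithm}

The matrix $\widehat B_t$ is never formed: the sums $\sum_iX_i(X_i^TV_j)$ are accumulated as the samples arrive. In Algorithm~\ref{alg:filter}, every $u\le4C_2\lambda$ passes the test, so $O(\log(h/\eps))$ running sums suffice.

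\paragraph{Notation for one stage.}
Let $w_t$ be the weight after the filter of round $t$. Let $X$ be a generic vector of that round's batch, and let $\E_t$ denote expectation over $X$. Define
\[
B_t=I+\frac{S(w_t)-I}\Lambda,\qquad N_t=\widehat B_t-B_t,\qquad M_1=3I,\qquad M_{t+1}=\frac{\widehat B_tM_t}{1.1},\qquad F_t=\frac{M_t}{\|M_t\|_F}.
\]
Then $\E_tXX^T=S(w_t)/\Lambda$, and the filter of round $t$ receives $V_t=M_tZ_t$.

Identify $\R^d$ with the first $d$ coordinates of $\R^{2d}$, padding $X$ and $N_t$ with zeros. Let $\Pi_t$ be the orthogonal projection onto
\[
\cV_t=\{(M_tz,z):z\in\R^d\},\qquad\text{so that}\qquad\cV_t^\perp=\{(v,-M_t^Tv):v\in\R^d\}.
\]
For matrices $U$ with $2d$ rows, define $[U]_t\ge0$ by
\begin{equation}\label{eq:seminorm}
[U]_t^2=\frac1{r^2\nu}\,\big\|\E_t\|U^TX\|^2XX^T\big\|.
\end{equation}
This measures how much the surviving points overlap with the columns of $U$. It is a supremum of $L^2$ seminorms, hence a seminorm, and $[(U,U')]_t\le[U]_t+[U']_t$. Also $[U]_{t+1}\le[U]_t$, because the weights decrease.

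For a sufficiently large constant $C_3$, put
\[
\rho_t=\min(1,C_3t\,0.93^t),\qquad\beta_t=\gamma_t\sqrt L+\gamma_t^2L\le2\gamma_0\min(t^2,T).
\]
Let $t_0=O(\log2T)$ be the least positive integer with $\sum_{t\ge t_0}\rho_t\le T^{-3}$. We collect the noise of the late rounds in the matrices
\[
U_t=0\quad(t\le t_0),\qquad U_{t+1}=(I-\Pi_{t+1})\,(U_t,N_t\Pi_t)\quad(t\ge t_0).
\]

A stage \emph{starts well} if its initial weight satisfies $S(w)\preceq(1+\Lambda)I$ and vanishes outside a ball $\|\bar x\|^2\lesssim d\lambda/\eps$. In that case $\|X\|\le r$ and $\E_tXX^T\preceq\nu I$ in every round.

\begin{condition}[Deterministic Conditions for Round $t$]\label{cond}
Let $f_t(x)=\|F_t^T\bar x\|^2$.
\begin{enumerate}
\item \emph{Scores:} $w_t$ is admissible, $Q(w_tf_t)\lesssim\lambda$, and $f_t\lesssim\sqrt Kt^2\lambda/\eps$ wherever $w_t>0$.
\item \emph{Frobenius norm:} $\|N_tF_t\|_F\le0.01$.
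\item \emph{Noise on the subspace:} $\|N_t\Pi_t\|^2\lesssim\gamma_t^2+\beta_t^2\rho_t$, \ $[N_t\Pi_t]_t\lesssim\beta_t\rho_t$, and
\[
\|U_t^TN_t\Pi_t\|\lesssim\beta_t\big([U_t]_t+\rho_t\|U_t\|\big).
\]
\end{enumerate}
\end{condition}

\subsection{Downweighting Filter}

\begin{lemma}\label{lem:filter}
Fix a weight $w$, a matrix $V$, and $h\ge1$. Let $f(x)=\|F^T\bar x\|^2$ with $F=V/\|V\|_F$. With probability $1-O(e^{-L})$, Algorithm~\ref{alg:filter} returns $w'\le w$ such that
\begin{enumerate}[label=(\alph*)]
\item $G(w-w')\le\frac\zeta{25}\big(\eps/h+P(w-w')\big)$;
\item $Q(w'f)\lesssim\lambda$, and $f\lesssim h\lambda/\eps$ wherever $w'>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:stab}(c), $P(f>2u_0)\le(1+\zeta/2)\eps\le1/2-\zeta/8$. So, with probability $1-e^{-L}$, at most a $1/2-\zeta/16$ fraction of the samples defining $c$ have $f>2u_0$. In each coordinate $j$, at least half the samples have $|(F^T\bar x)_j|\ge|(c-F^T\mu)_j|$. Hence a $\zeta/16$ fraction have both this property and $f\le2u_0$. Summing squares over $j$ gives
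\[
\|c-F^T\mu\|^2\le32u_0/\zeta=C_1\lambda/(4\eps).
\]
Consequently $f\le2g+3C_1\lambda/\eps$ everywhere, and $g(x)>0$ implies $f(x)\ge g(x)/4>u_0$. Lemma~\ref{lem:stab}(c) now gives $G(g)\le8\lambda$.

Let $\phi(u)=P(w\min(g,u))$. Both $\phi$ and $\widehat\phi$ are nondecreasing, and $\phi(2u)\le2\phi(u)$. Let $u_-$ be the largest grid point with $\phi\le2C_2\lambda$. Let $u_+$ be the smallest one with $\phi>8C_2\lambda$, if there is one. The summands lie in $[0,H]$, so Chernoff bounds at these two points show that the chosen $u$ satisfies $u_-\le u<u_+$ with probability $1-2e^{-L}$. Thus $\phi(u)\le8C_2\lambda$. Moreover, either $u=H$ or $\phi(u)\ge\phi(2u_-)/2>C_2\lambda$.

We have $G(w-w')\le8\lambda/u$ and $P(w-w')=\phi(u)/u$, which gives (a) in both cases. Part (b) follows from $Q(w'g)\le\phi(u)$ and the fact that $g<H$ wherever $w'>0$.
\end{proof}

\subsection{Correctness of One Stage}

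In this subsection we prove the following deterministic statement.

\begin{proposition}\label{prop:stage}
If a stage starts well and Condition~\ref{cond} holds in all its rounds, then $S(w_T)\preceq(1+\Lambda/2)I$.
\end{proposition}

\subsubsection{Reducing the Potential Function}

\begin{lemma}\label{lem:potential}
Suppose the stage starts well and Items 1 and 2 hold in all rounds before $t$. Then $\|M_t\|_F\le3\sqrt d\,(0.93)^{t-1}$. If Item 1 also holds in round $t$, then in that round
\begin{equation}\label{eq:overlap}
\|F_t^TX\|\lesssim tr/\sqrt d\qquad\text{and}\qquad\|\Pi_tX\|\le\rho_tr.
\end{equation}
\end{lemma}
\begin{proof}
For $j<t$, let $A=B_j-(1-2/K)I=(S(w_j)-(1-2\lambda)I)/\Lambda$. Lemma~\ref{lem:stab}(a) and $S(w_j)\preceq(1+\Lambda)I$ give $0\preceq A\preceq2I$ and
\[
\|AF_j\|_F^2\le2\tr(F_j^TAF_j)\le\frac{2(3\lambda+Q(w_jf_j))}{\Lambda}\lesssim\frac1K.
\]
So $\|B_jF_j\|_F\le1.01$ if $K_0$ is large. With Item 2, we get $\|M_{j+1}\|_F\le(1.02/1.1)\|M_j\|_F\le0.93\|M_j\|_F$.

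In round $t$, Item 1 gives $\|F_t^TX\|^2\lesssim t^2/(\eps\sqrt K)\lesssim t^2r^2/d$. Finally,
\[
\|\Pi_tX\|=\sup_{z\ne0}\frac{\langle X,M_tz\rangle}{\|(M_tz,z)\|}\le\|M_t^TX\|=\|M_t\|_F\|F_t^TX\|,
\]
and also $\|\Pi_tX\|\le r$.
\end{proof}

\subsubsection{From the Potential to the Spectral Norm}

Assume the hypotheses of Proposition~\ref{prop:stage}. Let $\bar B_t$ be the block diagonal matrix on $\R^{2d}$ with blocks $B_t$ and $1.1I$. By Lemma~\ref{lem:stab}(a), monotonicity of $S$, and the definition of $M_{t+1}$,
\[
2I\succeq\bar B_1\succeq\dots\succeq\bar B_T\succeq I/2,\qquad\cV_{t+1}=(\bar B_t+N_t)\cV_t.
\]
Fix $y=y_{T+1}\in\cV_{T+1}^\perp$ and project it backwards in time: $y_t=(I-\Pi_t)y_{t+1}$. Then $\|y_t\|\le\|y\|$.

\begin{lemma}\label{lem:rayleigh}
We have $y^T\bar B_Ty\le1.19\|y\|^2+2\sum_{t\le T}\|\Pi_tN_ty_{t+1}\|^2$.
\end{lemma}
\begin{proof}
Let $z=\Pi_ty_{t+1}$ and $e=\Pi_tN_ty_{t+1}$. Since $y_{t+1}$ is orthogonal to $(\bar B_t+N_t)\cV_t$, we have $\Pi_t\bar B_ty_{t+1}=-e$. Expanding $y_t=y_{t+1}-z$ and using $\bar B_t\succeq I/2$,
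\[
y_t^T\bar B_ty_t=y_{t+1}^T\bar B_ty_{t+1}+2z^Te+z^T\bar B_tz\ge y_{t+1}^T\bar B_ty_{t+1}-2\|e\|^2.
\]
Chain these inequalities using $\bar B_t\succeq\bar B_{t+1}$. The vector $y_1$ has the form $(v,-3v)$, so $y_1^T\bar B_1y_1\le(2+9.9)\|v\|^2=1.19\|y_1\|^2$.
\end{proof}

\begin{lemma}\label{lem:noise}
We have $\sum_{t\le T}\|\Pi_tN_ty_{t+1}\|^2\lesssim\gamma_0\|y\|^2$ if $\gamma_0$ is small enough.
\end{lemma}
\begin{proof}
Since $\sum_tt^4\rho_t=O(1)$ and $t_0^3\lesssim T\le L$, Item 3 gives
\[
\max_t\|N_t\Pi_t\|^2\lesssim\gamma_0^2,\qquad\sum_{t<t_0}\|N_t\Pi_t\|^2\lesssim\gamma_0^2(t_0^3/L+1)\lesssim\gamma_0^2.
\]
This handles the rounds before $t_0$. The columns of $U_t$ lie in $\cV_t^\perp$, so for $t\ge t_0$ the vector $U_{t+1}^Ty_{t+1}$ is the concatenation of $U_t^Ty_t$ and $\Pi_tN_ty_{t+1}$. Hence the remaining rounds contribute exactly $\|U_{T+1}^Ty\|^2$.

Write $\tilde U_t=(U_t,N_t\Pi_t)$, so that $\|U_{t+1}\|\le\|\tilde U_t\|$. We prove by induction on $t\ge t_0$ that $\|\tilde U_t\|^2\lesssim\gamma_0$, using only that $\|\tilde U_j\|\le1$ for $t_0\le j<t$. By \eqref{eq:overlap}, $[\Pi_jU]_j\le\rho_j\|U\|$ for every $U$. Therefore, for $t_0\le j<t$,
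\[
[U_{j+1}]_{j+1}\le[\tilde U_j]_j+[\Pi_{j+1}\tilde U_j]_{j+1}\le[U_j]_j+O(\beta_j\rho_j)+\rho_{j+1}.
\]
As $\beta_j\le2\gamma_0T$, the choice of $t_0$ gives $[U_j]_j\lesssim T^{-2}$ for $t_0\le j\le t$. Item 3 then yields $\|U_j^TN_j\Pi_j\|\lesssim\gamma_0/T$. Splitting $\tilde U_j^T\tilde U_j$ into its diagonal and off-diagonal blocks, we obtain
\[
\|\tilde U_j\|^2\le\max\big(\|U_j\|^2,\|N_j\Pi_j\|^2\big)+\|U_j^TN_j\Pi_j\|.
\]
Iterating gives $\|\tilde U_t\|^2\le\max_j\|N_j\Pi_j\|^2+T\cdot O(\gamma_0/T)\lesssim\gamma_0$. For small $\gamma_0$ this is at most $1$, which closes the induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stage}]
For a unit vector $v$, take $y=(v,-M_{T+1}^Tv)$. Lemma~\ref{lem:potential} and the choice of $T$ give $\|y\|^2\le1.01$. By the last two lemmas, $v^TB_Tv\le y^T\bar B_Ty\le1.01(1.19+O(\gamma_0))\le1.5$. This says that $S(w_T)\preceq(1+\Lambda/2)I$.
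\end{proof}

\subsection{Establishing the Deterministic Conditions}

Most batches are a factor $\log d$ too small for matrix Bernstein to make $\|N_t\|$ small. Part (c) below avoids this factor on a subspace to which the data are nearly orthogonal. It is in the spirit of the bounds of \cite{HT99} for Gaussian matrices with unbalanced variances.

\begin{lemma}\label{lem:conc}
Let $\Pi$ be an orthogonal projection on $\R^{2d}$ and $0<\rho\le1\le\nu$. Suppose $\|X\|\le r$, $\|\Pi X\|\le\rho r$, and $\E XX^T\preceq\nu I$. Let $N=m^{-1}\sum_iX_iX_i^T-\E XX^T$ for $m\ge r^2\nu/\gamma^2$ i.i.d.\ copies of $X$. Put $\beta=\gamma\sqrt L+\gamma^2L$ and define $[\cdot]$ as in \eqref{eq:seminorm}. Each of the following holds with probability $1-O(d^2e^{-L})$:
\begin{enumerate}[label=(\alph*)]
\item $\|U^TN\Pi\|\lesssim\beta([U]+\rho\|U\|)$, for any fixed $U$.
\item $[N\Pi]\lesssim\beta\rho$.
\item $\|N\Pi\|^2\lesssim\gamma^2+\beta^2\rho$.
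\item $\|NF\|_F\lesssim\gamma+\beta\omega$, for any fixed $F$ with $\|F\|_F\le1$ and $\|F^TX\|\le\omega r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $N\Pi=\sum_iY_i$, where $Y_i=m^{-1}(X_iX_i^T-\E XX^T)\Pi$ has norm at most $2\rho\gamma^2$.

(a) Replacing $U$ by $(UU^T)^{1/2}$, we may assume that it is square. The two variances of $\sum_iU^TY_i$ are at most
\[
\tfrac1m\big\|\E\|\Pi X\|^2U^TXX^TU\big\|\le\gamma^2\rho^2\|U\|^2,\qquad\tfrac1m\big\|\E\|U^TX\|^2\Pi XX^T\Pi\big\|\le\gamma^2[U]^2.
\]
Apply Fact~\ref{fact:conc}(a).

(b) For a fixed vector $x$, we have $\sum_i\E\|Y_i^Tx\|^2\le m^{-1}\E\|\Pi X\|^2\langle X,x\rangle^2\le\gamma^2\rho^2\|x\|^2$. By Fact~\ref{fact:conc}(a), there is $b=O(\beta\rho)$ with $\Pr[\|\Pi Nx\|>ub\|x\|]\le4de^{-uL}$ for all $u\ge1$. Integrating this tail, the excess $e(x)=\max(0,\|\Pi Nx\|^2-b^2\|x\|^2)$ has expectation $O(de^{-L}b^2\|x\|^2)$. Now
\[
r^2\nu\,[N\Pi]^2\le b^2r^2\nu+\E_X\,e(X)\|X\|^2.
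\]
Since $\E\|X\|^4\le2dr^2\nu$, the last term has expectation $O(d^2e^{-L}b^2r^2\nu)$ over $N$. Apply Markov's inequality.

(c) We split $(N\Pi)^TN\Pi=\sum_{i,j}Y_i^TY_j$ into diagonal and off-diagonal terms. We have $\sum_i\E Y_i^TY_i\preceq\gamma^2I$ and $\|Y_i^TY_i\|\le4\rho^2\gamma^4$. So Fact~\ref{fact:conc}(a) gives
\begin{equation}\label{eq:diag}
\Big\|\sum_iY_i^TY_i\Big\|\lesssim\gamma^2+\rho\gamma^3\sqrt L+\rho^2\gamma^4L\lesssim\gamma^2+\beta^2\rho.
\end{equation}
By Fact~\ref{fact:conc}(c), it remains to bound
\[
\sum_{i\ne j}Y_i^TY_j'=(N\Pi)^TN'\Pi-\sum_iY_i^TY_i',
\]
where primes denote an independent copy. The last sum has norm at most $\|\sum Y_i^TY_i\|^{1/2}\|\sum Y_i'^TY_i'\|^{1/2}$, to which \eqref{eq:diag} applies. Part (a) with $U=I$ gives $\|N\Pi\|\lesssim\beta$. Now condition on $N$ and apply (a) to $N'$ with $U=N\Pi$. Together with (b), this gives $\|(N\Pi)^TN'\Pi\|\lesssim\beta^2\rho$.

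(d) We have $\E\|NF\|_F^2\le m^{-1}\E\|X\|^2\|F^TX\|^2\le\gamma^2$. Each summand of $NF$ has Frobenius norm at most $2\omega\gamma^2$. If $\|A\|_F\le1$, then $m^{-1}\E(X^TAF^TX)^2\le m^{-1}\omega^2r^2\E\|A^TX\|^2\le\omega^2\gamma^2$. Apply Fact~\ref{fact:conc}(b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:finish}

\paragraph{Resources.}
There are $J=O(\log^22d)$ rounds in total. Since $\sum_{t\le T}1/\min(t^2,T)\le3$, the multiplications in stage $K$ read $O(T+d\nu L/(\eps\sqrt K))$ samples. The sum over the stages is $O(d\nu L/\eps)$. The filters read $O(\sqrt{K_1}T^3L/\eps)=O(dL/\eps)$ samples. Thus $n=O(d\nu L/\eps)$, which is the stated bound. Storing the filters, evaluating $w(x)$, and updating the sketches each cost $O(Jdk)$. The medians need space $O((d+k)L)$.

\paragraph{An idealized run.}
In each round, let $f$ be the score in Lemma~\ref{lem:filter} and let $\mathcal E=\{x:f_t(x)>4f(x)\}$ be the set where the sketch fails. Consider an idealized run that also sets $w$ to zero on $\mathcal E$ immediately after that round's filter.

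The matrix $Z_t$ affects no weight before round $t$, so it is independent of $M_t$. Apply Fact~\ref{fact:conc}(d) to $M_t^T\bar x$ and to the rows of $M_t$. This shows that each fixed $x$ lies in $\mathcal E$ with probability $O(de^{-\Omega(k)})$. Let $\chi$ be the sum of $P(\mathcal E)$ over all rounds. Since $n=O(dL/\eps^2)$, our choice of $k$ ensures $\E\chi\le\zeta\eps\tau/(20n)$. Hence, with probability at least $1-\tau/2$, we have $\chi\le\zeta\eps/4$ and no sample falls in a set $\mathcal E$ defined before its arrival. On this event the real and idealized runs, driven by the same samples and coins, have the same output. We analyze the idealized run.

\paragraph{Invariants.}
We apply Lemmas~\ref{lem:filter} and~\ref{lem:conc} conditionally on the past, whenever their hypotheses hold. All applications succeed except with probability $O(Jd^2e^{-L})\le\tau/4$. Assume that they do and that $\chi\le\zeta\eps/4$.

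The sum of $1/h$ over all calls to the filter is at most $5$. Summing Lemma~\ref{lem:filter}(a), at any time we have
\[
G(1-w)\le\frac\zeta{25}\big(5\eps+\eps+G(1-w)\big)+\chi.
\]
So $w$ is always admissible. Lemma~\ref{lem:filter}(b) and the removal of $\mathcal E$ then give Item 1 of Condition~\ref{cond} in every round.

The first call to the filter has $f=\|\bar x\|^2/d$. By Lemmas~\ref{lem:filter}(b) and~\ref{lem:stab}(a), it leaves $\|\bar x\|^2\lesssim d\lambda/\eps$ wherever $w>0$, and $S(w)\preceq(1+O(d\lambda))I$. So the first stage starts well.

Consider a stage that starts well, and suppose Condition~\ref{cond} holds before round $t$. By \eqref{eq:overlap}, Lemma~\ref{lem:conc} applies with $\gamma_t$, $\rho_t$, and $\omega=O(t/\sqrt d)$. The matrices $\Pi_t,U_t,F_t$ and the weight $w_t$ are all fixed before the batch is read. Parts (a)--(c) give Item 3. Part (d) gives $\|N_tF_t\|_F\lesssim\gamma_0(1+T^2/\sqrt d)\lesssim\gamma_0$, which is Item 2 for small $\gamma_0$. Thus the condition holds in every round, and Proposition~\ref{prop:stage} shows that the next stage starts well.

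\paragraph{The output.}
At the end $S(w)\preceq(1+K_0\lambda/2)I$, so $\|\mu_w-\mu\|=O(\delta)$ by Lemma~\ref{lem:stab}(b). The vector $\1\{x\text{ accepted}\}(x-\mu_w)$ has mean zero, norm $O(\sqrt{d\lambda/\eps})$, and expected squared norm $\tr S(w)/P(w)\lesssim d(1+\lambda)$. Let $m=\lceil Cd\nu L/\eps\rceil$. With probability at least $1-\tau/4$, at least $m/4$ of the final samples are accepted and Fact~\ref{fact:conc}(a) gives
\[
\|\widehat\mu-\mu_w\|\lesssim\sqrt{d(1+\lambda)L/m}+\sqrt{d\lambda/\eps}\,L/m\lesssim\sqrt{\eps\lambda}\lesssim\delta.
\]
This completes the proof.\qed

\section{Lower Bounds for Streaming Robust Mean Estimation}\label{sec:lower}

\subsection{Setup and the Hard Instance}

Fix $p\in(0,1/2]$ and $a\ge1$. In this section, implied constants depend on $p$ and $a$, and $d$ is large. Let $\alpha=a/\sqrt d$ and draw $\theta\sim\cN(0,I_d)$. The samples are
\begin{equation}\label{eq:model}
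x_i=\alpha\xi_i\theta+g_i,\qquad g_i\sim\cN(0,I_d),\qquad\xi_i+p\sim\mathrm{Bernoulli}(p),
\end{equation}
with all variables independent. Write $u=\theta/\sqrt d$. Given $\theta$, this is a Huber $p$-contamination of $\cN(-apu,I)$ whose overall mean is zero.

\begin{proposition}\label{prop:mixture}
There is $c=c(p,a)>0$ such that the following holds for $d\le s\le cd^2$. An $s$-bit algorithm that reads $n$ samples from \eqref{eq:model} and estimates $u$ within $1/4$ with probability at least $1/2$ has $n\ge cd\log(d^2/s)$.
\end{proposition}

Let $m=\lfloor\kappa d\rfloor$ for a sufficiently small $\kappa=\kappa(a)>0$. A block of $m$ samples forms a matrix $Y=\alpha\xi\theta^T+Z$, where $Z$ has the standard Gaussian law $\Gamma$ on $\R^{m\times d}$. Write $z=(\theta,\xi)$ and let $\sigma$ be its law. Given $z$, the density of $Y$ with respect to $\Gamma$ is
\[
\ell(z,Y)=\exp\big(\alpha\,\xi^TY\theta-\tfrac12\alpha^2\|\xi\|^2\|\theta\|^2\big).
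\]

\begin{lemma}[Information Growth]\label{lem:growth}
Let $s\ge d$ and $W,W'\in\{0,1\}^s$. Suppose $(\xi,Z)$ is independent of $(\theta,W)$, and $W'$ is a function of $(W,Y)$. Then
\[
I(\theta;W')\lesssim I(\theta;W)+\sqrt s.
\]
\end{lemma}

Let $P_Y$ be the law of $Y$, and let $\pi$ be the conditional law of $z$ given $(W,Y)$. The chain rule gives
\begin{equation}\label{eq:chain}
\E\KL(\pi\|\sigma)=I(z;W)+I(z;Y\mid W)\le I(\theta;W)+\E\log\ell(z,Y).
\end{equation}

\subsection{The Posterior Given One Block}

\begin{claim}\label{cl:second}
We have $\KL(P_Y\|\Gamma)\le\log\sqrt2$ and $\E\|\E[\xi\mid Y]\|^2\lesssim\sqrt d$.
\end{claim}
\begin{proof}
Let $\ell(Y)=\int\ell(z,Y)\,d\sigma$, so that $\KL(P_Y\|\Gamma)=\E\log\ell(Y)$. Let $z,z'$ be independent draws from the posterior given $Y$, and let $S=\langle\xi,\xi'\rangle$. The triple $(Y,z,z')$ has density $\ell(z,Y)\ell(z',Y)/\ell(Y)$ with respect to $\Gamma\otimes\sigma\otimes\sigma$. By Jensen's inequality and integration over $Y$,
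\[
\E\frac{S^2}{8m}+\KL(P_Y\|\Gamma)\le\log\E\big[e^{S^2/(8m)}\ell(Y)\big]=\log\E_{\sigma\otimes\sigma}\exp\Big(\frac{S^2}{8m}+\alpha^2S\langle\theta,\theta'\rangle\Big).
\]
Here $\alpha^2|S|\le a^2\kappa$. For small $\kappa$, integrating over $\theta,\theta'$ gives the factor $(1-\alpha^4S^2)^{-d/2}\le e^{a^4S^2/d}\le e^{S^2/(8m)}$. By \eqref{eq:hoeff}, the right side is at most $\log\sqrt2$. Both terms on the left are nonnegative, and $\E\|\E[\xi\mid Y]\|^2=\E S\le\sqrt{\E S^2}$.
\end{proof}

We compare $\pi$ with a simpler distribution, obtained by removing the quartic term of $\log\ell$. Let $v=p(1-p)$ and define
\[
\Delta(z)=\tfrac12\alpha^2(\|\xi\|^2-mv)(\|\theta\|^2-d),\qquad R_Y(dz)=\frac{\ell(z,Y)e^{\Delta(z)}}{\tilde\ell(Y)}\,\sigma(dz),
\]
where $\tilde\ell(Y)$ is the normalizing constant.

\begin{claim}\label{cl:reference}
We have $\E\KL(\pi\|R_Y)\le I(\theta;W)+1$.
\end{claim}
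\begin{proof}
Let $S=\|\xi\|^2-mv$. For $|t|\le1/4$ we have $\E e^{t(\|\theta\|^2-d)}\le e^{2dt^2}$. So, for small $\kappa$, \eqref{eq:hoeff} gives
\[
\E_\Gamma\tilde\ell=\E_\sigma e^\Delta\le\E e^{a^4S^2/(2d)}\le\sqrt2.
\]
Fact~\ref{fact:info}(a) and Claim~\ref{cl:second} yield $\E\log\tilde\ell(Y)\le\log2$. Also $\E\Delta=0$. Now use \eqref{eq:chain} in the identity
\[
\E\KL(\pi\|R_Y)=\E\KL(\pi\|\sigma)-\E\log\ell(z,Y)-\E\Delta+\E\log\tilde\ell(Y).\qedhere
\]
\end{proof}

Call $Y$ \emph{good} if all $m$ singular values of $Y/\sqrt d$ are within $2(1+a)\sqrt\kappa$ of $1$. With probability $1-e^{-\Omega(d)}$, the singular values of $Z$ are within $2\sqrt m$ of $\sqrt d$~\cite[Corollary 5.35]{Ver10} and $\|\theta\|\le2\sqrt d$. In that case $Y$ is good.

\begin{claim}\label{cl:subg}
Let $\bar z=(\bar\theta,\bar\xi)$ be the mean of $R_Y$. For good $Y$, the hypothesis of Fact~\ref{fact:info}(c) holds for $R_Y$ with $b=O(1)$. Moreover, $\E[\|\bar z\|^2\1\{Y\text{ good}\}]\lesssim\sqrt d$.
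\end{claim}
\begin{proof}
Let $q=1+\alpha^2mv\in[1,1+a^2\kappa]$. Under $R_Y$, the law of $\theta$ given $\xi$ is $\cN(\alpha Y^T\xi/q,I/q)$. The law of $\xi$ is its prior reweighted by $e^{\xi^TJ\xi/2}$, where $J=a^2(YY^T/(qd)-I)$. For good $Y$ and small $\kappa$, we have $\|J\|\le1$ and $\|Y\|\le2\sqrt d$.

We use the decomposition of \cite{BB19}. Let $A=(I+J)^{1/2}$, so that $\|A\|^2\le2$. The prior of $\xi$ reweighted by $e^{-\|\xi\|^2/2}$ is a product measure $\sigma'$, and each coordinate takes two values at distance $1$. Its log moment generating function $\psi$ therefore satisfies $0\preceq\nabla^2\psi\preceq I/4$. For any $t$, the law of $\xi$ under $R_Y$, tilted by $e^{\langle t,\xi\rangle}$, is the marginal of the joint law proportional to
\[
\sigma'(\xi)\exp\big(\langle Ah+t,\xi\rangle-\|h\|^2/2\big),\qquad h\in\R^m.
\]
The negative log-density of $h$ has Hessian $I-A(\nabla^2\psi)A\succeq I/2$. By the Brascamp--Lieb inequality~\cite{BL76}, $\operatorname{Var}f(h)\le2\E\|\nabla f(h)\|^2$ for smooth $f$. Given $h$, the vector $\xi$ has mean $\nabla\psi(Ah+t)$ and covariance at most $I/4$. So its variance in any unit direction is at most $1/4+2(\sqrt2/4)^2=1/2$.

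This holds for every tilt, and hence $\E_{R_Y}e^{\langle t,\xi-\bar\xi\rangle}\le e^{\|t\|^2/4}$. The first assertion follows, because $\theta$ is a linear image of $\xi$ under a map of norm at most $2a$, plus independent Gaussian noise.

The same description gives $\|\bar z\|\lesssim\|\bar\xi\|$. Let $\pi_0$ be the posterior given $Y$ alone. For good $Y$, Fact~\ref{fact:info}(c) with $H$ of rank one gives $\|\E[\xi\mid Y]-\bar\xi\|^2\lesssim1+\KL(\pi_0\|R_Y)$. The right side has expectation $O(1)$, by Claim~\ref{cl:reference} with $W$ constant. Claim~\ref{cl:second} finishes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:growth} via a Coupling Argument}

For each value of $W'$, couple the conditional law of $Y$ with $\Gamma$ as in Fact~\ref{fact:info}(b). Draw $Y'$ from this coupling given $(W',Y)$, using fresh randomness. Then $Y'\sim\Gamma$ is independent of $W'$, and the conditional law of $z$ given $(W,Y,Y')$ is still $\pi$. By Claim~\ref{cl:second},
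\begin{equation}\label{eq:transport}
\E\|Y-Y'\|_F^2\le2\big(I(Y;W')+\KL(P_Y\|\Gamma)\big)\le2(s+1).
\end{equation}

Let $\mathbb P$ be the joint law of $(z,W,Y,Y')$. Define a second measure by
\[
\mathbb Q(dz,dW,dY,dY')=\ell(z,Y')\,\sigma(dz)\,\mathbb P(dW,dY,dY').
\]
For each fixed $z$ we have $\E[\ell(z,Y')\mid W']=1$. So $\mathbb Q$ is a probability measure under which $z$ and $W'$ are independent and have their true marginals. Data processing and \eqref{eq:chain} give
\begin{equation}\label{eq:key}
I(\theta;W')\le\KL(\mathbb P\|\mathbb Q)=\E\KL(\pi\|\sigma)-\E\log\ell(z,Y')\le I(\theta;W)+\alpha\,\E\,\xi^T(Y-Y')\theta.
\end{equation}

It remains to bound the last term. Let $\mathcal G$ be the event that $Y$ is good and $\|Y'\|\le3\sqrt d$. Its complement has probability $e^{-\Omega(d)}$, and so contributes $O(1)$ by Cauchy--Schwarz. Write $\alpha\xi^T(Y-Y')\theta=z^TH_0z$ with $H_0$ symmetric, and let $H=(H_0^2)^{1/2}$. The nonzero eigenvalues of $H_0$ are $\pm\alpha/2$ times the singular values of $Y-Y'$. On $\mathcal G$ we therefore have
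\[
\|H\|\le3a,\qquad\tr H\le\alpha\sqrt m\,\|Y-Y'\|_F\le a\|Y-Y'\|_F.
\]
Condition on $(W,Y,Y')$ in $\mathcal G$. By Claim~\ref{cl:subg} and Fact~\ref{fact:info}(c),
\[
\E_\pi z^TH_0z\le2\E_\pi(z-\bar z)^TH(z-\bar z)+2\|H\|\|\bar z\|^2\lesssim\|Y-Y'\|_F+\KL(\pi\|R_Y)+\|\bar z\|^2.
\]
By \eqref{eq:transport} and Claims~\ref{cl:reference} and~\ref{cl:subg}, the expectation on $\mathcal G$ is $O(\sqrt s+I(\theta;W)+\sqrt d)$. Substituting into \eqref{eq:key} proves the lemma.\qed

\begin{proof}[Proof of Proposition~\ref{prop:mixture}]
Fix a seed for which the success probability is at least $1/2$. Split the stream into $j=\lceil n/m\rceil$ blocks, padding the last with ignored samples. Iterating Lemma~\ref{lem:growth} gives $I(\theta;W_n)\le C^j\sqrt s$ for a constant $C>1$.

A ball of radius $\sqrt d/4$ has volume at most $(2\pi e/16)^{d/2}$, and hence Gaussian measure at most $e^{-d/2}$. So the success event has probability at most $e^{-d/2}$ when $\theta$ and $W_n$ are made independent. Data processing gives $I(\theta;W_n)\ge d/4-\log2\ge d/5$. Therefore $j\log C\ge\frac12\log(d^2/s)-\log5$. Since $n\ge(j-1)m$, the result follows for small $c$.
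\end{proof}

\subsection{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:order}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We have $\|u\|\le2$ with probability $1-o(1)$, and then all inlier means below have norm at most $d$. For any $p\le\eps$, take $a=4C/p$ in \eqref{eq:model}. This is a Huber $\eps$-contamination of $\cN(-4Cu,I)$, and an estimate of the mean within $C$ determines $u$ within $1/4$. Proposition~\ref{prop:mixture} with $p=\eps$ proves the Gaussian statement. With $p=(24C)^{-2}$, it proves the main statement for $\eps\ge p$.

Now let $\eps<p=(24C)^{-2}$. Put $a=1/p$, $\omega=\eps/p$, and $b=1/(3\sqrt\omega)$. Consider a stream whose entries are $0$ with probability $1-\omega$, and otherwise $b$ times a fresh sample from \eqref{eq:model}. Their law is a Huber $\eps$-contamination of
\[
D=(1-\omega')\delta_0+\omega'\cN(-bu,b^2I),\qquad\omega'=\frac{\omega(1-p)}{1-\eps}\in[\omega/2,\omega],
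\]
where $\delta_0$ is the point mass at $0$. If $\|u\|\le2$, then $\Cov(D)\preceq5\omega b^2I\preceq I$. The mean is $-\omega'bu$, and $\omega'b\ge\sqrt\omega/6=4C\sqrt\eps$. So the algorithm again estimates $u$ within $1/4$.

Put the positions of the nonzero entries into the random seed. With probability at least $0.99$ there are at most $100\omega n$ of them. We obtain an $s$-bit algorithm for \eqref{eq:model} that reads at most $100\omega n$ samples and succeeds with probability at least $2/3-0.01-o(1)\ge1/2$. Proposition~\ref{prop:mixture} gives $\omega n\gtrsim d\log(d^2/s)$, with a constant depending only on $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Take $p=\eps/100$ and $a=20(C+1)/p$, and let $x_1,\dots,x_d$ follow \eqref{eq:model}. Let $\mathcal I=\{i:\xi_i=-p\}$, and let $D$ be uniform on $\{x_i/5:i\in\mathcal I\}$. With probability $1-o(1)$, we have $|\mathcal I|\ge d/2$ and $\sum_ig_ig_i^T\preceq9dI$. The second moment of $D$ about $-4(C+1)u$ is then at most $I$. So $\Cov(D)\preceq I$, and an estimate of $\mu_D$ within $C$ determines $u$ within $1/4$.

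Draw $n$ i.i.d.\ uniform indices from $\{1,\dots,d\}$, sort them, and present the corresponding points $x_i/5$. An adversary can produce this stream from $n$ i.i.d.\ samples of $D$. It replaces each sample, with probability $1-|\mathcal I|/d$, by $x_i/5$ for a uniform $i\notin\mathcal I$, and then sorts. The expected number of replacements is $pn$. So it exceeds $\eps n$ with probability at most $0.01$, and in that case we let the adversary do nothing.

Now put the indices into the seed. On reading $x_i$, a simulator feeds all copies of $x_i/5$ to the given algorithm. The simulator has $s$ bits, reads $d$ samples, and estimates $u$ within $1/4$ with probability at least $2/3-0.01-o(1)\ge1/2$. By Proposition~\ref{prop:mixture}, $\max(s,d)=\Omega(d^2)$.
\end{proof}

\section{Applications: Beyond Robust Mean Estimation}\label{sec:apps}

The reductions in \cite[Section 5]{DKPP22} use the mean estimator as a black box, so the improvement carries over.

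\begin{corollary}
The following tasks can be solved in one pass under TV-contamination, with probability $9/10$.
\begin{enumerate}
\item If $\E X=0$, $\Cov(X\otimes X)\preceq I$, and $\eps\le0.49$, then $\Cov(X)$ can be estimated within $O(\sqrt\eps)$ in Frobenius norm from $O(d^2\log(2d)/\eps)$ samples, with memory $d^2\polylog(d/\eps)$.
\item The linear and logistic regression guarantees of \cite[Theorems 1.5 and 1.6]{DKPP22} hold with $d/\eps$ in place of $d^2/\eps$ in the sample complexity.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first part, apply Theorem~\ref{thm:upper} to $X\otimes X$ in dimension $d^2$. The regression algorithms access the stream only through polylogarithmically many calls to a bounded-covariance mean estimator, each on fresh samples. Use Theorem~\ref{thm:main} for these calls.
\end{proof}

\section{Discussion}\label{sec:disc}

For bounded covariance, the sample complexity is now known up to constants for memory between $d\polylog(d/\eps)$ and $d^{2-\Omega(1)}$. Several questions remain. First, for $s=d^{2-o(1)}$ we have no algorithm matching the lower bound $(d/\eps)\log(d^2/s)$. Second, for subgaussian inliers our bounds match in $d$ for each fixed $\eps$, but we do not know whether the factor $\log d$ must multiply the full $d/\delta^2$ as $\eps\to0$. Finally, Theorem~\ref{thm:order} does not rule out small memory in adversarial order when the inliers are Gaussian, or when the error may grow polylogarithmically with $d$.

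\appendix
\section{Bit Complexity of Algorithm~\ref{alg:main}}\label{app:bits}

We verify the bound used in Corollary~\ref{cor:tight}. Suppose $\Cov(D)\preceq I$, $\|\mu_D\|\le d$, $\eps\le0.49$, and $\tau=1/10$.

Round every coordinate of every sample to a grid whose spacing is a power of two between $\frac12\sqrt{\eps/d}$ and $\sqrt{\eps/d}$. The rounded inlier distribution has covariance at most $4I$, and its mean is within $\sqrt\eps$ of $\mu_D$. Next, replace by $0$ each rounded sample of norm greater than $d+1+20\sqrt{d/\eps}$. By Markov's inequality, this affects inlier mass at most $\eps/100$. The contamination rate is now at most $1.01\eps<0.495$, so Theorem~\ref{thm:main} applies with $\delta=O(\sqrt\eps)$. After adjusting constants, all parameters can be taken to be rationals with $b=O(\log(d/\eps))$ bits.

We run the algorithm on this stream in exact arithmetic. The entries of $\widehat B_t/1.1$ are rationals with $O(b)$-bit numerators and a common $O(b)$-bit denominator. Each $V_j$ is multiplied by at most $T$ such matrices, so its entries and the running sums take $O(Tb)$ bits each.

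In the filter, we store the median of $V^Tx$, which equals $\|V\|_Fc$. Then only $\|V\|_F^2$ is needed to evaluate $g$. Within one call, the values $\min(g(x),u)$ share a denominator with $O(Tb)$ bits, so the sums defining $\widehat\phi$ also take $O(Tb)$ bits. Weights are used only as acceptance probabilities and never enter a stored sum. The total memory is therefore $d\polylog(d/\eps)$ bits.

\end{document}
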